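\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}
\title{Shellability of the Bruhat-Chevalley order on involutions\\ in infinite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every interval in the Bruhat-Chevalley order on involutions is shellable
for the affine symmetric groups, for Coxeter groups whose finite labels are all odd,
and for Coxeter groups in which any three generators with finite labels have labels at least four.
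This establishes for these groups the shellability predicted by a conjecture of Incitti.
We also reduce the question for arbitrary Coxeter groups to those with a finite parabolic
subgroup of corank one.
\end{abstract}

\vspace{.5cm}

{\em MSC-2020: 06A11, 20F55, 05E45}

\section{Introduction and preliminaries}

Let $(W,S)$ be a Coxeter system of finite rank. The {\em label} $m(s,t)$ of two distinct generators
is the order of $st$. The subject of this article is the set
$$
I(W)=\{x\in W:\ x^2=1\},
$$
ordered by the restriction of the Bruhat-Chevalley order.
Posets of this kind entered geometry through the work of Richardson and Springer \cite{RS}
on Borel orbits in symmetric varieties. For example, the involutions of $S_n$ describe the inclusions
among the Borel orbit closures in $\mathrm{GL}_n/\mathrm{O}_n$.

A labeling of the covering relations of a graded poset by elements of a totally ordered set is
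an {\em $EL$-labeling} if each interval has exactly one maximal chain with weakly increasing labels,
and this chain is lexicographically first. The order complex of each interval is then shellable \cite{Bj}.
Incitti found $EL$-labelings of $I(W)$ for the classical Weyl groups \cite{In03,In04,In06},
and he conjectured that the same is possible for all Coxeter groups.
Hultman proved the predicted gradedness and Eulerian property in general \cite{Hu05},
and then showed that all open intervals are PL spheres \cite{Hu07}.
Since a PL sphere need not be shellable, this leaves open both the conjecture and its main consequence:
{\em is every interval of $I(W)$ shellable?}
Apart from elementary cases (see Section \ref{S:final}), we know of no earlier answer for an infinite group.

Our main result is that the answer is yes for three families.
The first consists of the groups in which any three generators with finite labels have all three labels at least $4$.
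It contains all groups of extra-large type, that is, with all labels at least $4$,
and the reflection groups of all Coxeter polygons with four or more sides.
The second consists of the groups whose finite labels are odd.
The third consists of the affine symmetric groups.
Our second result reduces the question for arbitrary $W$ to a special class of intervals.
We do not prove Incitti's conjecture in full: there are groups outside of these families,
and the shellings that we construct are not claimed to come from $EL$-labelings.

One step of our proof resembles the argument of Can, Cherniavsky and Twelbeck \cite{CCT} for fixed-point-free involutions,
which was later shortened by Hansson \cite{Ha}. They take an $EL$-labeling of a larger poset
and reverse the order of the labels, so that the increasing chains stay in the subposet.
For us the larger poset is $W$, with Dyer's labeling \cite{Dy93}.
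Here the increasing chains cannot stay in the subposet, because a cover in $I(W)$ is usually not a cover in $W$.
However, if the labels are ordered by a linear functional that is invariant under the bottom element,
then the increasing chain can be made to return to $I(W)$ at a prescribed moment.
This cuts each interval into pieces that we call flat, and each flat piece lives in a reflection subgroup.
For our three families, the reduction ends in rank at most three.

Several other ingredients have precedents. Sorting by the slope of a functional is the line shelling of
Bruggesser and Mani \cite{BM}. Lemma \ref{L:W} is close to the description of the faces of Bruhat interval
polytopes by Tsukerman and Williams \cite{TW}. Reflection orders with a prescribed initial section were
recently used in \cite{Da} to shell shifted Bruhat intervals. Ordering coatoms by the position of a deleted letter,
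as we do in rank three, is due to Bj\"orner and Wachs \cite{BW82}.

The article is organized as follows. In Section \ref{S:label} we recall Dyer's labeling and attach weights to the
covering relations of $I(W)$. In Section \ref{S:main} we prove the reduction and the main theorem.
The case of rank three, which is used there, is proved independently in Section \ref{S:three}.
Section \ref{S:complex} records the consequence for order complexes, and Section \ref{S:final} discusses what remains.

We write $x\lessdot y$ if $y$ covers $x$. A graded poset is {\em thin} if each interval of length two has four elements.
Fix a linear order on the maximal chains of a thin interval $[x,y]$. For a maximal chain $\mf{c}$, let $R(\mf{c})$
be the set of $v\in\mf{c}\setminus\{x,y\}$ such that the other maximal chain containing $\mf{c}\setminus\{v\}$ precedes $\mf{c}$.
The order is a {\em shelling} if, for every $\mf{c}$, no chain that precedes $\mf{c}$ contains $R(\mf{c})$.
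This is the usual notion of a shelling of the order complex. Subintervals of a shellable interval are shellable.
For background on Coxeter groups we refer to \cite{BB}.

\section{$EL$-labeling}
\label{S:label}

\subsection{Dyer's $EL$-labeling}

Let $V$ be the geometric representation of $W$, with simple roots $\alpha_s$ of norm one,
and let $\hgt$ be the functional with $\hgt(\alpha_s)=1$ for all $s$.
Intervals of $W$ are denoted by $\langle u,w\rangle$, and square brackets are reserved for $I(W)$.
A covering relation $u\lessdot tu$ of $W$ is called an {\em edge}. Its label is the positive root $\beta$ of the reflection $t$.

Given functionals $f_1,\dots,f_p$ that span $V^*$, order the positive roots lexicographically by the numbers
$f_i(\beta)/\hgt(\beta)$. This is a reflection order, and Dyer proved that every reflection order makes
the labeling above an $EL$-labeling \cite{Dy93}.

Fix $f\in V^*$. We call an edge {\em negative}, {\em null} or {\em positive} according to the sign of $f$ on its label.
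We take $f_1=f$, so that an increasing chain runs first through negative, then null, and then positive edges.
Adjoin to $V$ a vector $\varrho$ with $(\varrho,\alpha_s)=1/2$ for all $s$, let $W$ act by the usual reflection formula,
and put $F(w)=f(\varrho-w\varrho)$. For an edge $u\lessdot tu$ with label $\beta$ we have
$$
F(tu)-F(u)=\hgt(u^{-1}\beta)\,f(\beta),\qquad \hgt(u^{-1}\beta)>0 .
$$
So the sign of an edge is the sign of the change in $F$.

We say that $\langle u,w\rangle$ is {\em null} if all of its edges are null, and {\em rising} if none of its edges starting at $u$ is negative.
Since the increasing chain is lexicographically first, an interval is rising if and only if its increasing chain has no negative edge.
In that case $F(w)\geq F(u)$.

\begin{Lemma}\label{L:W}
Let $u\leq w$ in $W$.
\begin{enumerate}
\item[(a)] If some maximal chain of $\langle u,w\rangle$ has only null edges, then $\langle u,w\rangle$ is null.
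The same conclusion holds if $\langle u,w\rangle$ is rising for both $f$ and $-f$.
\item[(b)] If $u\leq v\leq w$ and $\langle u,v\rangle$ is null, then $\langle u,w\rangle$ is rising if and only if $\langle v,w\rangle$ is rising.
\item[(c)] If $\langle u,w\rangle$ is rising, then there is a largest $v_0\in\langle u,w\rangle$ such that $\langle u,v_0\rangle$ is null.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By shellability, any two maximal chains are connected by moves that change one element.
The four reflections that label an interval of length two generate a dihedral group \cite[Lemma 3.1]{Dy91},
so the labels of its two chains span the same plane. This proves the first claim.
For the second, $F(w)=F(u)$ and the increasing chain has no negative edge, so all of its edges are null.

(b) Suppose that $\langle u,w\rangle$ is rising and that $v\lessdot v'\leq w$ is a negative edge.
Then $\langle u,v'\rangle$ is rising, but $F(v')<F(v)=F(u)$, a contradiction.

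Conversely, suppose that $\langle v,w\rangle$ is rising. Its increasing chain consists of null edges up to some $v_0\geq v$,
followed by positive edges. By (a), $\langle u,v_0\rangle$ is null. The increasing chain of $\langle u,v_0\rangle$, followed by
these positive edges, is the increasing chain of $\langle u,w\rangle$. It has no negative edge.

(c) Let $v_0$ be the end of the null part of the increasing chain of $\langle u,w\rangle$.
Then $\langle u,v_0\rangle$ is null by (a). If $v\leq w$ and $\langle u,v\rangle$ is null, then $\langle v,w\rangle$ is rising,
and the previous paragraph shows that $v\leq v_0$.
\end{proof}

\subsection{Covering relations in $I(W)$}

The poset $I(W)$ is graded and thin \cite{Hu05}. We denote its rank function by $\rho$ and the length function of $W$ by $\ell$.

Let $x\in I(W)$, so that $V$ is the direct sum of the eigenspaces $V_x^{+}$ and $V_x^{-}$ of $x$.
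If $\beta$ labels an edge starting at $x$, then $x\beta=x^{-1}\beta$ is a positive root. We call
$$
\frac{\beta+x\beta}{\hgt(\beta+x\beta)}\in V_x^+
$$
the {\em weight} of the edge. The {\em weights of $[x,y]$} are the weights of the edges of $\langle x,y\rangle$ that start at $x$.
We say that $[x,y]$ is {\em flat} if it has exactly one weight.

A functional $f$ is {\em $x$-invariant} if $f\circ x=f$, that is, if it vanishes on $V_x^-$.
For such an $f$, the sign of an edge starting at $x$ is the sign of $f$ on its weight.
The functional $g_x(v)=\hgt(v+xv)/2$ is $x$-invariant and equals $1$ on every weight.

\begin{Lemma}\label{L:I}
Let $x<y$ in $I(W)$ and let $f$ be $x$-invariant.
\begin{enumerate}
\item[(a)] If $u\in I(W)$ and $\langle x,u\rangle$ is null, then $f$ is $u$-invariant.
\item[(b)] If $\langle x,y\rangle$ is rising, then the element $v_0$ of Lemma \ref{L:W}(c) is an involution.
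\item[(c)] If $y$ covers $x$ in $I(W)$, then $[x,y]$ is flat. We define the sign of this cover to be the sign of $f$ on its weight.
\item[(d)] The interval $\langle x,y\rangle$ is rising if and only if no cover $x\lessdot z$ in $[x,y]$ is negative.
\item[(e)] Suppose that $[x,y]$ is flat with weight $\omega$. If $f(\omega)=0$, then $\langle x,y\rangle$ is null.
Consequently, all labels of $\langle x,y\rangle$ lie in $V_x^-\oplus\R\omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $x\lessdot t_1x\lessdot\cdots\lessdot t_j\cdots t_1x=w$ be a chain of null edges in $W$, with labels $\beta_1,\dots,\beta_j$.
Since $f(\beta_i)=0$, we have $f\circ t_i=f$. Hence $f\circ w=f$, which proves (a).
Inverting the elements of the chain gives a saturated chain from $x$ to $w^{-1}$ with labels $\pm xt_1\cdots t_{i-1}\beta_i$,
and $f$ vanishes on these as well. Inversion is an automorphism of $\langle x,y\rangle$.
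It therefore permutes the elements $w$ for which $\langle x,w\rangle$ is null, and it fixes the largest one. This proves (b).

Let $c$ be the minimum of $f$ on the weights of $[x,y]$. For the functional $f-cg_x$, the interval $\langle x,y\rangle$ is rising
and has a null edge starting at $x$. By (b) there is an involution $v_0$ with $x<v_0\leq y$ such that $f=c$ on all weights of $[x,v_0]$.
If $y$ covers $x$, then $v_0=y$. As $f$ is arbitrary on $V_x^+$, this proves (c).
If $\langle x,y\rangle$ is not rising, then $c<0$, and any cover $x\lessdot z\leq v_0$ is negative. The converse in (d) is clear.

In (e), the interval is rising for both $f$ and $-f$, so Lemma \ref{L:W}(a) applies.
The functionals vanishing on $V_x^-\oplus\R\omega$ are exactly the $x$-invariant ones that vanish on $\omega$.
\end{proof}

An atom $z$ of $[x,y]$ is called negative, null or positive according to the sign of $x\lessdot z$.
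Lemma \ref{L:W}(b) and Lemma \ref{L:I}(a),(d) combine to give the following statement.

\begin{Corollary}\label{C:transport}
Let $x\leq u\leq v$ in $I(W)$, let $f$ be $x$-invariant, and suppose that $\langle x,u\rangle$ is null.
Then $[x,v]$ has a negative atom if and only if $[u,v]$ has one.
\end{Corollary}

\section{Main Theorem}
\label{S:main}

\begin{Theorem}\label{T:main}
Every interval of $I(W)$ is shellable in each of the following cases.
\begin{enumerate}
\item Whenever three distinct generators have pairwise finite labels, all three labels are at least $4$.
\item Every finite label is odd.
\item $W$ is an affine symmetric group.
\end{enumerate}
\end{Theorem}

The first two steps of the proof hold for every Coxeter group.

\begin{Proposition}\label{P:flat}
Let $x<y$ in $I(W)$, and suppose that every flat subinterval of $[x,y]$ is shellable.
Then for each $x$-invariant $f$, the interval $[x,y]$ has a shelling in which the chains that start with a negative cover come first,
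those that start with a null cover come next, and those that start with a positive cover come last.
\end{Proposition}

\begin{proof}
We use induction on the length of $[x,y]$. If $[x,y]$ is flat, then all of its atoms have the same sign and any shelling will do.
Assume that it is not flat. Perturb $f$ to an $x$-invariant functional $f'$ that takes distinct values on the weights of $[x,y]$,
and such that $f(\omega)<f(\omega')$ implies $f'(\omega)<f'(\omega')$ for these weights.

Let $\mf{c}$ be a maximal chain. Its {\em slope} $\kappa$ is the value of $f'$ on the weight of its first cover.
Its {\em pivot} is the largest $u\in\mf{c}$ such that $[x,u]$ is flat. Then $x<u<y$.
When we discuss chains of slope $\kappa$, all signs refer to
$$
\varphi=f'-\kappa g_x .
$$
This functional vanishes on exactly one weight of $[x,y]$. By Lemma \ref{L:I}(e), the pivot is the largest $u\in\mf{c}$
such that $\langle x,u\rangle$ is null. Thus $\varphi$ is $u$-invariant. The cover that follows $u$ in $\mf{c}$ is not null,
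by Lemma \ref{L:W}(a). Let $\varepsilon\in\{-,+\}$ be its sign.

The chains with given $(\kappa,\varepsilon,u)$ form a {\em block}. We order the blocks by increasing $\kappa$.
For fixed $\kappa$, the blocks with $\varepsilon=-$ come first, by increasing $\rho(u)$.
They are followed by the blocks with $\varepsilon=+$, by decreasing $\rho(u)$. Remaining ties are broken arbitrarily.

For each pivot $u$, fix a shelling of the flat interval $[x,u]$, and a shelling of $[u,y]$ given by the induction hypothesis for $\varphi$.
A chain in the block $(\kappa,\varepsilon,u)$ is a pair $(\mf{c}',\mf{c}'')$, where $\mf{c}'$ is any maximal chain of $[x,u]$
and $\mf{c}''$ is a maximal chain of $[u,y]$ that starts with sign $\varepsilon$. We order these pairs lexicographically.
The resulting order on maximal chains has the required form with respect to $f$. It remains to show that it is a shelling.

Fix $\mf{c}=(\mf{c}',\mf{c}'')$ in the block $(\kappa,\varepsilon,u)$. We first claim that
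\begin{equation}\label{E:R}
R(\mf{c})\supseteq R(\mf{c}')\cup R(\mf{c}''),\qquad\text{and}\qquad u\in R(\mf{c})\ \text{ if }\varepsilon=-.
\end{equation}
Changing an element of $R(\mf{c}')$ gives an earlier chain in the same block.
So does changing an element of $R(\mf{c}'')$, unless the sign of the cover after $u$ changes.
In that event $\varepsilon=+$ and the new sign is negative or null. The new chain then lies in the block $(\kappa,-,u)$,
or it has slope $\kappa$ and a pivot above $u$. In both cases it is earlier.

Now let $\varepsilon=-$, and let $u^-\lessdot u\lessdot u^+$ be consecutive in $\mf{c}$.
By Corollary \ref{C:transport}, the interval $[u^-,u^+]$ has a negative atom. It is not $u$, since $u^-\lessdot u$ is null.
Replacing $u$ by this atom gives a chain of smaller slope if $u^-=x$, and a chain in the block $(\kappa,-,u^-)$ otherwise.
This proves (\ref{E:R}).

Let $\mf{d}$ be a maximal chain that contains $R(\mf{c})$. We show that $\mf{d}$ does not precede $\mf{c}$.

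\medskip
{\em Case 1: $u\in\mf{d}$.}
Then $\mf{d}=(\mf{d}',\mf{d}'')$ has slope $\kappa$. By (\ref{E:R}), $\mf{d}'$ does not precede $\mf{c}'$ and $\mf{d}''$ does not precede $\mf{c}''$.
If $\mf{d}''$ starts with sign $\varepsilon$, then $\mf{d}$ is in the block of $\mf{c}$ and we are done.
Otherwise $\varepsilon=-$, and $\mf{d}''$ starts with a null or a positive cover.
Then $\mf{d}$ has a pivot above $u$ or lies in the block $(\kappa,+,u)$, so it is in a later block.

\medskip
{\em Case 2: $u\notin\mf{d}$.}
Then $\varepsilon=+$. Let $v$ be the least element of $R(\mf{c}'')\cup\{y\}$, so that $v>u$ and $v\in\mf{d}$.
Any maximal chain of $[u,v]$, followed by the part of $\mf{c}$ above $v$, contains $R(\mf{c}'')$.
It does not precede $\mf{c}''$, so it starts with a positive cover. Hence all atoms of $[u,v]$ are positive.

By Corollary \ref{C:transport}, $[x,v]$ has no negative atom, so the slope of $\mf{d}$ is at least $\kappa$.
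We may assume that it equals $\kappa$. By Lemma \ref{L:I}(b),(d), there is a largest $v_0\in[x,v]$ with $\langle x,v_0\rangle$ null.
We have $v_0\geq u$, and equality holds because $[u,v]$ has no null atom.
Therefore the pivot $u'$ of $\mf{d}$ satisfies $u'<u$. By Corollary \ref{C:transport} again, $[u',v]$ has no negative atom.
Thus $\mf{d}$ lies in the block $(\kappa,+,u')$, which comes after $(\kappa,+,u)$.
\end{proof}

For a subspace $E\subseteq V$, let $W_E$ be the subgroup generated by the reflections whose roots lie in $E$.
These are all the reflections in $W_E$. We use the following results of Dyer \cite{Dy90,Dy91} on a reflection subgroup $W'$.
Write $N(w)$ for the set of reflections $t$ with $\ell(tw)<\ell(w)$.
The reflections $t$ with $N(t)\cap W'=\{t\}$, called the {\em canonical generators}, are Coxeter generators of $W'$.
The length of $w\in W'$ with respect to them is $|N(w)\cap W'|$.
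The Bruhat graph of $W'$ is the subgraph of the Bruhat graph of $W$ induced on $W'$.

Call a class $\mathcal{K}$ of Coxeter systems of finite rank {\em closed} if, for every $W\in\mathcal{K}$ and every $E$,
it contains all finitely generated standard parabolic subgroups of $W_E$.
Call an involution {\em nearly central} if it is conjugate to the longest element $w_J$ of a finite standard parabolic subgroup $W_J$,
where $|J|=|S|-1$ and $w_J$ acts as $-1$ on the span of the simple roots in $J$.

\begin{Theorem}\label{T:reduction}
Let $\mathcal{K}$ be a closed class. Suppose that, for every $W\in\mathcal{K}$, all intervals of $I(W)$ with a nearly central bottom element are shellable.
Then all intervals of $I(W)$ are shellable for every $W\in\mathcal{K}$.
\end{Theorem}

\begin{proof}
By Proposition \ref{P:flat}, it suffices to treat flat intervals $[x,y]$. We do this by induction on $\ell(y)$, for all members of $\mathcal{K}$ at once.
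After passing to a standard parabolic subgroup, we may assume that every generator occurs in $y$.
Then the roots of the reflections in $N(y)$ span $V$.

Let $\omega$ be the weight of $[x,y]$ and put $E=V_x^-\oplus\R\omega$.
Every involution is conjugate to some $w_J$ that acts as $-1$ on the span of the simple roots in $J$ \cite{Ri}.
Thus $|J|=\dim V_x^-$, and $x$ is a product of reflections with roots in $V_x^-$.
If $E=V$, then $x$ is nearly central and we are done.

Suppose that $E\neq V$. We have $x\in W_E$, and by Lemma \ref{L:I}(e) all edges of $\langle x,y\rangle$ are edges of the Bruhat graph of $W_E$.
Conversely, every relation in the Bruhat-Chevalley order of $W_E$ holds in $W$.
Hence $\langle x,y\rangle$ is an interval of $W_E$, with the same order, and $[x,y]$ is an interval of $I(W_E)$.
It lies in a finitely generated standard parabolic subgroup $W'$ of $W_E$, and $W'\in\mathcal{K}$.

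Since $N(y)\not\subseteq W_E$, the length of $y$ in $W'$ is less than $\ell(y)$.
By induction, all subintervals of $[x,y]$ that are flat with respect to the geometric representation of $W'$ are shellable.
Now apply Proposition \ref{P:flat} in $W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We begin with an observation. Suppose that two canonical generators $t,t'$ of $W_E$ lie in a conjugate $D$ of a finite standard parabolic
subgroup of $W$ of rank two. The roots of $D$ lie in the plane spanned by the roots of $t$ and $t'$, so $D\subseteq W_E$.
Then $t,t'$ are the canonical generators of $D$. In particular, the order of $tt'$ is the label of $D$.
We also recall that every finite subgroup of a Coxeter group is conjugate into a finite standard parabolic subgroup,
and that a finite Coxeter system of rank at least three has a label $2$.

\medskip
{\em Case 1.} We show that this class is closed. Let $t_1,t_2,t_3$ be distinct canonical generators of $W_E$ whose pairwise products have finite order,
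and let $H$ be the group that they generate.

If $m(s,s')=\infty$, then $W$ is the amalgamated product of $W_{S\setminus\{s\}}$ and $W_{S\setminus\{s'\}}$.
All $t_i$ and $t_it_j$ have fixed points in the associated tree, so $H$ fixes a vertex \cite[I.6.5]{Se}.
Thus $H$ is conjugate into one of the two factors. Repeating this, we conjugate $H$ into some $W_K$ in which all labels are finite.
Since $H$ has three canonical generators, it is not contained in a dihedral group, and so $|K|\geq3$.
Hence all labels in $K$ are at least $4$, and the finite standard parabolic subgroups of $W_K$ have rank at most two.
By the observation, each $t_it_j$ with $i\neq j$ has order at least $4$.

In this class, a finite $W_J$ has $|J|\leq2$. So nearly central involutions occur only when $|S|\leq3$.
These groups are covered by Theorem \ref{T:three} below, and Theorem \ref{T:reduction} applies.

\medskip
{\em Case 2.} Here too the finite standard parabolic subgroups have rank at most two, so the class is closed by the observation.
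The longest element of a dihedral group with odd label is not $-1$.
So nearly central involutions occur only when $|S|\leq2$, and we conclude in the same way.

\medskip
{\em Case 3.} The products of groups of types $A$ and $\tilde A$ form a closed class \cite{DL}.
Let $x$ be nearly central in such a group, with $S=J\cup\{s\}$. Since $w_J$ acts as $-1$, the elements of $J$ commute pairwise.
The component of $s$ in the Coxeter graph is therefore of type $A_1$, $A_2$, $A_3$ or $\tilde A_1$.
Every other component is a single element of $J$. On such a component $x$ is the longest element, and hence so is every $y\geq x$.
Thus $[x,y]$ is isomorphic to an interval of involutions in the component of $s$.
It is shellable by \cite{In04} in the three finite types, and by Theorem \ref{T:three} in type $\tilde A_1$.
\end{proof}

\section{Coxeter groups of rank three}
\label{S:three}

A {\em recursive coatom ordering} of a bounded graded poset of length greater than one is an ordering of its coatoms
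with the following two properties, for each coatom $z$.
\begin{enumerate}
\item Every element below both $z$ and an earlier coatom is below a coatom of $[\hat0,z]$ that lies below an earlier coatom.
\item The interval $[\hat0,z]$ has a recursive coatom ordering in which the coatoms that lie below an earlier coatom come first.
\end{enumerate}
There is no condition in length one. Such an ordering exists if and only if the poset is dual $CL$-shellable, and this implies shellability \cite{BW83}.

\begin{Theorem}\label{T:three}
Suppose that $|S|\leq2$, or that $|S|=3$ and either some label is infinite or all labels are at least $4$.
Then $[1,y]$ is dual $CL$-shellable for every $y\in I(W)$. In particular, all intervals of $I(W)$ are shellable.
\end{Theorem}

By adding generators with infinite labels, we may assume that $|S|=3$.

We recall the word calculus for involutions from \cite{RS,Hu07}. For $x\in I(W)$ and $s\in S$, let $x'$ be $xs$ if $xs=sx$, and $sxs$ otherwise.
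One of $x,x'$ covers the other. We write $x\up s$ for the larger and $x\dn s$ for the smaller.
By the lifting property, both operations preserve the order, and
\begin{equation}\label{E:adj}
x\dn s\leq u\iff x\leq u\up s .
\end{equation}
The {\em value} of a word $s_1\cdots s_k$ is $1\up s_1\cdots\up s_k$. Deleting letters cannot increase the value.
A word is {\em admissible} if its value $y$ has rank $k$. It is then a reduced word in $W$, and every reduced word for the same
group element is admissible with value $y$. We call this group element a {\em half} of $y$. (Halves are the atoms of \cite{HMP}.)

If $3\leq m(s,t)<\infty$, then the longest element $w_{st}$ of $W_{\{s,t\}}$ has rank $\lfloor m(s,t)/2\rfloor+1$ in $I(W)$.
Let $h_{st}$ be the alternating word $sts\cdots$ of this length. No longer word in $s$ and $t$ is admissible.
In particular, the reduced words of $w_{st}$ are not admissible. We need two further facts.

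\begin{itemize}
\item {\em Exchange property} \cite{Hu07}. If $u\dn s<u$, then from any admissible word for $u$ one can delete a letter to obtain an admissible word for $u\dn s$.
\item {\em Word property} \cite{HH}. If $W$ has no finite irreducible standard parabolic subgroup of rank three,
then any two admissible words with the same value are connected by braid moves and by moves that replace an initial segment $h_{st}$ with $h_{ts}$.
\end{itemize}

We say that $u$ is a {\em prefix} of $w$ if some reduced word for $w$ begins with a reduced word for $u$.
If two distinct generators $s,t$ are prefixes of $w$, then $m(s,t)<\infty$ and $w_{st}$ is a prefix of $w$.

\begin{Lemma}\label{L:prefix}
Let $S=\{r,s,t\}$ with $3\leq m(s,t)<\infty$, and let $h_{st}$ be a prefix of $w$.
If $m(r,s)<\infty$, then $sr$ is not a prefix of $w$. In any case, $r$ is not a prefix of $w$.
\end{Lemma}

\begin{proof}
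Suppose that $m(r,s)<\infty$ and that $sr$ is a prefix. Then $t$ and $r$ are prefixes of $sw$.
So all three labels are finite, and hence at least $4$. It follows that $h_{st}$ begins with $sts$, and that $sw$ has the prefixes $w_{tr}$ and $ts$.

Among all elements that have the prefixes $w_{ab}$ and $ac$ for some ordering $a,b,c$ of $S$, choose a shortest one, $u$.
Then $au$ has the prefixes $b$ and $c$, hence $w_{bc}$, and it also has the prefix $ba$. This contradicts the choice of $u$.

If $r$ were a prefix of $w$, then $m(r,s)$ would be finite and $w_{rs}$ would be a prefix. Hence so would $sr$.
\end{proof}

\begin{Lemma}\label{L:halves}
An involution with more than one half has exactly two. They have the form $h_{st}v$ and $h_{ts}v$, with lengths adding.
Every reduced word for the first begins with $s$, and every reduced word for the second begins with $t$.
\end{Lemma}

\begin{proof}
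Let $w$ be a half with the prefix $h_{st}$. The third generator $r$ is not a prefix, by Lemma \ref{L:prefix}.
Neither is $t$, since $w_{st}$ is not a prefix of a half. By Lemma \ref{L:prefix}, $w$ has no prefix $h_{sr}$.
So exactly one move of the word property changes $w$. The same is true of the resulting half, where this move leads back to $w$.
\end{proof}

Fix an admissible word $\bs=s_1\cdots s_k$ with value $y$. Let $y_i$ be the value of $s_1\cdots s_i$.
Let $\bs^i$ be the word obtained by deleting $s_i$, and let $z_i$ be its value.
We call the position $i$ {\em proper} if $\bs^i$ is admissible, which means that $z_i$ is a coatom of $[1,y]$. Put
$$
D_i(\bs)=\{x\leq y:\ x\dn s_k\cdots\dn s_{i+1}<y_i\}\qquad(0\leq i\leq k).
$$
By (\ref{E:adj}), we have $u<y_i$ if and only if $u\dn s_i<y_{i-1}$ or $u\leq y_{i-1}$. Using (\ref{E:adj}) again, we obtain
\begin{equation}\label{E:union}
D_i(\bs)=[1,z_1]\cup\cdots\cup[1,z_i],\qquad D_k(\bs)=[1,y]\setminus\{y\}.
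\end{equation}
Let $x\leq z_i$ and put $u=x\dn s_k\cdots\dn s_{i+1}$, so that $u\leq y_{i-1}$.
Since $y_{i-1}\dn s_i=y_{i-1}$, the conditions $u\dn s_i<y_{i-1}$ and $u<y_{i-1}$ are equivalent. Therefore
\begin{equation}\label{E:meet}
[1,z_i]\cap D_{i-1}(\bs)=D_{i-1}(\bs^i)\qquad\text{if $i$ is proper.}
\end{equation}
In particular $z_i\notin D_{i-1}(\bs)$ for proper $i$. Thus the proper positions correspond bijectively to the coatoms of $[1,y]$.

\begin{Lemma}\label{L:improper}
\begin{enumerate}
\item[(a)] If $i\geq2$ is not proper, then $z_i\leq z_j$ for some $j<i$.
\item[(b)] If $1$ is not proper, then $2$ is proper and $z_1\leq z_2$.
Moreover, $S=\{s_1,s,t\}$, where $s=s_2$ and $s_3\cdots s_k$ has the prefix $h_{ts}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $i$ be a position that is not proper. Let $s_p$ be the first letter at which $\bs^i$ fails to be admissible.
Let $\mathbf{c}$ be the part of $\bs^i$ before $s_p$, and let $u$ be its value. Then $u\dn s_p<u$.
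By the exchange property, we can delete some letter $s_j$ from $\mathbf{c}$ and append $s_p$, to obtain another admissible word $\mathbf{c}'$ for $u$.
Hence $z_i$ is the value of $\bs$ with both $s_i$ and $s_j$ deleted, and so $z_i\leq z_j$.

Suppose that $j>i$. The word $s_j\cdots s_p$ is reduced, so $\mathbf{c}$ and $\mathbf{c}'$ represent different halves of $u$.
By Lemma \ref{L:halves}, they begin with different letters. This forces $i=1$ and $j=2$, and it proves (a).

Now let $i=1$, so that $j=2$ and $z_1\leq z_2$. By Lemma \ref{L:halves}, the word $\mathbf{c}'=s_3\cdots s_p$ has the prefix $h_{ts}$, where $s=s_2$.
Hence so does $b=s_3\cdots s_k$. The word $s_1sh_{ts}$ is admissible and longer than $h_{ts}$, so $r=s_1$ is neither $s$ nor $t$.

Finally, suppose that $2$ is not proper. The argument above, with $i=2$, gives $j=1$.
So for some $q$, the words $rs_3\cdots s_{q-1}$ and $s_3\cdots s_q$ represent halves of one involution.
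If these halves are equal, then $r$ is a prefix of $b$, which contradicts Lemma \ref{L:prefix}.
If they differ, then $b$ has a prefix $h_{tr}$ or $h_{sr}$, by Lemma \ref{L:halves}.
In the first case $b$ has the prefixes $h_{ts}$ and $tr$, with $m(t,r)<\infty$.
In the second case $b$ has the prefixes $s$ and $t$, so it has the prefixes $h_{st}$ and $sr$, with $m(s,r)<\infty$.
Both cases contradict Lemma \ref{L:prefix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:three}]
We show by induction on $k$ that listing the coatoms by increasing position is a recursive coatom ordering, for every admissible word $\bs$.
By (\ref{E:union}) and Lemma \ref{L:improper},
\begin{equation}\label{E:pure}
D_i(\bs)=\bigcup_{j\leq i,\ j\text{ proper}}[1,z_j],
\end{equation}
unless $i=1$ and the position $1$ is not proper.

Let $i$ be proper. We order the coatoms of $[1,z_i]$ by their positions in $\bs^i$.
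If $z_i$ is the first coatom, there is nothing more to check. Otherwise (\ref{E:pure}) applies to $D_{i-1}(\bs)$.
By (\ref{E:meet}), the set of elements below both $z_i$ and an earlier coatom is then $D_{i-1}(\bs^i)$.
The coatoms of $[1,z_i]$ in this set are those at positions less than $i$, so they come first.
It remains to see that every element of $D_{i-1}(\bs^i)$ lies below one of them.
This is (\ref{E:pure}) for the word $\bs^i$, unless $i=2$ and the position $1$ is not proper in $\bs^2=s_1s_3\cdots s_k$.

Suppose that this exception occurs. By Lemma \ref{L:improper}(b) for $\bs^2$, the element $s_3\cdots s_k$ has a prefix $sh_{ts}$, where $S=\{s_1,s,t\}$.
Since $s_2\neq s_1$, we have $s_2\in\{s,t\}$. As $z_2$ is not the first coatom, the position $1$ is proper in $\bs$, so $s_2s_3\cdots s_k$ is admissible.
Then $s_2sh_{ts}$ is an admissible word in $s$ and $t$ that is longer than $h_{ts}$, which is impossible.
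\end{proof}

\section{The order complex of an interval}
\label{S:complex}

\begin{Corollary}
Let $W$ be as in Theorem \ref{T:main}, and let $x<y$ in $I(W)$.
The order complex of the open interval $(x,y)$ is a shellable triangulation of the sphere of dimension $\rho(y)-\rho(x)-2$.
\end{Corollary}

\begin{proof}
The complex is shellable by Theorem \ref{T:main}. Since $I(W)$ is thin, each face of codimension one lies in exactly two facets.
A shellable complex with this property is a sphere \cite{DK}.
\end{proof}

The new part of this statement is the shellability. For these groups, the proof also recovers Hultman's theorem \cite{Hu07} that the complex is a PL sphere.

\section{Final Remarks}
\label{S:final}

The right-angled groups form an elementary case, which is presumably known.
There the word property shows that each involution has only one half.
A reduced word that is not admissible would give two halves, by the exchange property, so every reduced word is admissible.
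By the subword property for involutions \cite{Hu08}, the map from halves to their values is then a poset isomorphism $W\to I(W)$,
and Dyer's labeling applies directly.

The ordering of Section \ref{S:three} fails in rank four, even for groups of extra-large type. This is why the reduction is needed.
Take $S=\{q,r,s,t\}$, with $m(s,t)=4$ and all other labels infinite, and consider the admissible word $qrstst$.
The first two coatoms are the values of $rstst$ and $qstst$, and they have rank $5$.
Every common lower bound lies in $W_{\{s,t\}}$, so it has rank at most $3$. Hence the first condition for a recursive coatom ordering fails.

Theorem \ref{T:reduction}, applied to the class of all Coxeter systems, shows that shellability in general depends only on intervals
with a nearly central bottom element. In such an interval $V_x^+$ is a line, so the weights carry no information.
We have treated the cases needed for Theorem \ref{T:main}, in which $|J|\leq2$ on the component that matters.
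A general answer, and the existence of $EL$-labelings, will require a further idea.

\end{document}
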